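\documentclass[10pt]{amsart}
\usepackage{fullpage, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\T}{\text{II}_1}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vt}{\,\bar{\otimes}\,}

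\begin{document}

\title{A Tennenbaum theorem for $\text{II}_1$ factors:\\ Pseudofiniteness and explicit constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L10, 03C66, 03C57}
\keywords{$\T$ factor, pseudofiniteness, elementary equivalence, computable presentation, property (T), group factor}

\begin{abstract}
We determine exactly how hard it is to describe a $\T$ factor that is elementarily equivalent to an ultraproduct of matrix algebras.  An oracle computes such a factor, or even a tracial von Neumann algebra containing one, if and only if it has PA degree over the halting problem.  In particular no pseudofinite factor embeds into the von Neumann algebra of a finitely presented, recursively presented, or linear group.  We also show that every $\T$ factor is elementarily equivalent to continuum many separable factors that arise from no group, group action on a probability space, or Kac algebra.
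\end{abstract}

\maketitle

\section{Introduction}

This paper is about which models of a given theory of $\T$ factors can actually be written down.  The arguments combine property (T) with a small amount of logic, and we have included enough of the latter for an analyst to follow the proofs.

A $\T$ factor is \textit{pseudofinite} if it has the same first-order theory as an ultraproduct of matrix algebras.  Farah, Hart and Sherman \cite[Section 5]{FHS} introduced these factors, showed that there are continuum many separable ones, and pointed out that nobody could name a single example.  The hyperfinite factor $\R$ is not one, since pseudofinite factors lack property $\Gamma$.  A non-$\Gamma$ factor that is not pseudofinite was first constructed in \cite{CIK}, and Peterson \cite{Pe} ruled out the free group factors.  We now know that pseudofinite factors have continuum many theories \cite{AT} and that matrix ultraproducts have trivial fundamental group \cite{AG1}.  Still no example has appeared, and it is asked in \cite[Problem 4]{K} whether a group factor can be pseudofinite.

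Our main result explains why.  Every pseudofinite factor contains a finite tuple whose moments carry more information than the halting problem, and \textit{this information survives any small perturbation of the tuple in any larger algebra} (Theorem \ref{T:main}).  From this we obtain an exact description of the oracles that can compute a pseudofinite factor, or an algebra containing one (Theorem \ref{T:degrees}).  It follows that no pseudofinite factor is even a subfactor of $L(G)$ when $G$ is finitely presented, recursively presented, or linear (Corollary \ref{T:groups}).  The model for these results is Tennenbaum's theorem that no nonstandard model of arithmetic is computable (see \cite{Ka}).  The closest result for $\T$ factors that we know is the theorem of Arulseelan and Manzoor \cite{AM} that locally universal factors have no computable presentations.  That obstruction comes from the universal theory.  Ours cannot, because a pseudofinite factor has the same universal theory as $\R$.

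An arbitrary countable group may be as noncomputable as we like, so a different idea is needed to treat all groups at once.  In the last section we prove that every $\T$ factor is elementarily equivalent to continuum many separable factors that are not group factors, group measure space factors, or Kac algebras (Theorem \ref{T:generic}).  This strengthens \cite[Theorem 4.3]{FHS}.

These theorems fall short of a complete solution of \cite[Problem 4]{K}.  The first treats all pseudofinite factors but only groups of limited complexity, and the second treats all groups but only some of the models of each theory.

\section{Pseudofiniteness, oracles, and rigidity} \label{S:back}

\subsection{Pseudofiniteness}
We use continuous model theory as presented in \cite[Section 2]{FHS}.  Von Neumann algebras come with a trace $\tau$, embeddings are unital and trace-preserving, and $\|\cdot\|_2$ is always normalized.  Since an approximate unitary is close to a unitary, formulas may quantify over unitaries.  If $\N$ is separable and pseudofinite, then by saturation it is an elementary submodel of some $\Pi_\U \MM_{n_k}$, where $n_k \to \infty$ and $\U \in \beta\NN \setminus \NN$.  If $\N$ is an elementary submodel of $\M$ and $q \in \N$ is a nonzero projection, then $q\N q$ is an elementary submodel of $q \M q$.

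\subsection{Oracles}
Let $X \subseteq \NN$.  A finite or infinite sequence of contractions is \textit{$X$-computable} if an algorithm with access to $X$ can find the trace of any given $*$-monomial in them to any given accuracy.  An \textit{$X$-computable presentation} of an algebra is an $X$-computable generating sequence.  We call an algebra \textit{locally $X$-computable} if each finite tuple of contractions in it is an $L^2$-limit of $X$-computable tuples of contractions.  By Kaplansky's density theorem, this is implied by the existence of an $X$-computable presentation.

Write $0'$ for the halting problem.  For $i = 0,1$, let $A_i$ be the set of $e$ such that the $e$th program, run on input $e$ with oracle $0'$, halts with output $i$.  One says that $X$ is \textit{PA over $0'$} if it computes a set that contains $A_1$ and is disjoint from $A_0$.  We need three standard facts (see \cite{So}).
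\begin{itemize}
\item No set computable from $0'$ is PA over $0'$.  In particular, no recursively enumerable set is.
\item The second jump $0''$ is PA over $0'$.
\item If $X$ is PA over $0'$, then $X$ computes a point of any nonempty closed subset of the Hilbert cube whose complement is the union of a $0'$-enumerable family of rational open boxes.
\end{itemize}

\subsection{Rigidity}
Let $\Gamma$ be a group with property (T) and generators $g_1, \dots, g_r$.  There is $\kappa > 0$ such that in any unitary representation $\pi$, each vector $\xi$ is within $\kappa^{-1}\max_s \|\pi(g_s)\xi - \xi\|$ of an invariant vector.  We use this in the same way as Ozawa \cite{O}.

\begin{lemma} \label{T:close}
If $u, v$ are representations of $\Gamma$ in the unitary group of a tracial von Neumann algebra, then
$$\sup_{\gamma \in \Gamma} \|u(\gamma) - v(\gamma)\|_2 \leq \frac{2}{\kappa} \max_s \|u(g_s) - v(g_s)\|_2.$$
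If $u$ and $v$ extend to embeddings of $L(\Gamma)$, the same bound holds on the whole unit ball of $L(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the invariant vector nearest to $I$ for the representation $\zeta \mapsto u(\gamma)\zeta v(\gamma)^*$.  Then $u(a)\xi = \xi v(a)$, so $\|u(a) - v(a)\|_2 \leq 2\|\xi - I\|_2$ for each of the contractions $a$ in question.
\end{proof}

We also quote two theorems about matrices.  The \textit{defect} of a map $f$ from a group to $U(d)$ is $\sup_{g,h}\|f(g)f(h) - f(gh)\|_2$.

\begin{theorem} \label{T:quoted}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item (Hastings \cite{H}; see \cite[Fact 2.3]{AG2}) For all large $n$ there are unitaries $s_1, s_2 \in I \otimes \MM_n$ such that
$$\|w - E_{\MM_n \otimes I}(w)\|_2 \leq C(\|[w,s_1]\|_2 + \|[w,s_2]\|_2), \qquad w \in \MM_n \otimes \MM_n.$$
\item (Gowers-Hatami \cite{GH}) If $H$ is a finite group and $f: H \to U(d)$ has defect at most $\delta < 1/C$, then there is a representation $\rho: H \to U(d')$ with $d \leq d' \leq (1 + C\delta^2)d$ and $\|\rho(h) - (f(h) \oplus I)\|_2 \leq C\delta$ for all $h$.
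\end{enumerate}
\end{theorem}

\section{Storing and retrieving information} \label{S:store}

\textit{In Sections \ref{S:store}--\ref{S:main} and the appendix, $\Gamma$ is the group $\mathrm{EL}_3(\FF_2\langle a, b \rangle)$.}  Here $\FF_2\langle a,b\rangle$ is the free unital algebra on two generators over the field with two elements, and $g_1, \dots, g_r$ are the elementary matrices $E_{ij}(1)$, $E_{ij}(a)$, $E_{ij}(b)$.  This group has property (T) by \cite{EJ}.  Its word problem is solved by multiplying matrices.  Put
$$\eps = \kappa/160, \qquad \gamma_e = E_{12}(ba^eb) \quad (e \in \NN).$$

The first proposition says that the kernel of a representation of $\Gamma$ can be recovered from one rough approximation of the generators.  Evaluating long words in the approximation would be useless, because the errors accumulate.

\begin{proposition} \label{T:decode}
Let $u$ be a representation of $\Gamma$ in a tracial von Neumann algebra $\M$, and suppose that each $\|u(\gamma) - I\|_2$ is either $0$ or at least $\frac14$.  Let $p_1, \dots, p_r \in \M$ be contractions with $\|p_s - u(g_s)\|_2 \leq 2\eps$.  If $\bar{p}$ is $X$-computable, then $X$ computes $\ker u$.
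\end{proposition}

\begin{proof}
Call $(\bar{p}', v)$ a \textit{candidate} if, in some tracial von Neumann algebra, $\bar{p}'$ has the same moments as $\bar{p}$ and $v$ is a representation of $\Gamma$ with $\|p'_s - v(g_s)\|_2 \leq 2\eps$.  Thus $(\bar{p}, u)$ is a candidate.  Given any other, form the free product of its ambient algebra with $\M$, amalgamated over $W^*(\bar{p}') \simeq W^*(\bar{p})$.  There $\|u(g_s) - v(g_s)\|_2 \leq 4\eps$, so Lemma \ref{T:close} gives
\begin{equation} \label{E:gap}
\gamma \in \ker u \; \Rightarrow \; \|v(\gamma) - I\|_2 \leq \tfrac{1}{20}, \qquad \gamma \notin \ker u \; \Rightarrow \; \|v(\gamma) - I\|_2 \geq \tfrac15.
\end{equation}

Let $K$ be the set of joint moments of candidates.  It lies in a product of closed unit disks, one for each $*$-monomial in $2r$ letters.  By the GNS construction, a point belongs to $K$ exactly when the linear functional $\tau$ that it defines meets the following conditions.
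\begin{itemize}
\item It is unital, hermitian and tracial.
\item $\tau(Q^*Q) \geq 0$ and $\tau(Q^*(1 - y^*y)Q) \geq 0$ for each letter $y$ and each $*$-polynomial $Q$ over $\mathbb{Q}(i)$.
\item The first $r$ letters have the moments of $\bar{p}$.
\item The last $r$ letters are unitary and satisfy all relations of $\Gamma$, with zero $L^2$-error.
\item Corresponding letters are at $L^2$-distance at most $2\eps$.
\end{itemize}
This is a list of inequalities $F_j \geq 0$, where the $F_j$ are uniformly $X$-computable affine functions, each of finitely many coordinates.  If such a list has no solution, then by compactness some $\min_{j \leq n} F_j$ has negative maximum.  Evaluating on finer and finer grids will reveal this in finite time.

Given $\gamma$, run this search on two lists in parallel.  In the first, add the inequality $\|v(\gamma) - I\|_2^2 \geq \frac{1}{100}$.  In the second, add $\|v(\gamma) - I\|_2^2 \leq \frac{1}{100}$.  Since $K \neq \varnothing$, \eqref{E:gap} shows that exactly one search terminates, and it is the first if and only if $\gamma \in \ker u$.
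\end{proof}

The information to be retrieved will be stored in finite symmetric groups.  The next statement belongs to classical logic and is proved by routine coding, which we carry out in the appendix.

\begin{proposition} \label{T:code}
There are homomorphisms $\varphi_m: \Gamma \to \Sym(m)$, $m \geq 5$, and a formula $\beta_0(x_1, \dots, x_r)$ in the language of groups, with the following properties.
\begin{enumerate}
\item If $e \in A_0$, then $\varphi_m(\gamma_e) = 1$ for all large $m$.  If $e \in A_1$, then $\varphi_m(\gamma_e) \neq 1$ for all large $m$.
\item For a finite group $H$, we have $H \vDash \beta_0(\bar{h})$ if and only if $(H, \bar{h}) \simeq (\Sym(m), \varphi_m(\bar{g}))$ for some $m \geq 5$.
\end{enumerate}
\end{proposition}

Factorials are too sparse for our purposes, so we will use products of two symmetric groups.  Let $\beta(\bar{x}^1, \bar{x}^2)$ say that the group is the direct product of two subgroups $H_1$ and $H_2$, each the centralizer of a pair of elements, with $\bar{x}^i$ in $H_i$ and $H_i \vDash \beta_0(\bar{x}^i)$.  The groups $\Sym(m)$, $m \geq 5$, are 2-generated and centerless.  So the finite models of $\beta$ are exactly the groups $\Sym(m_1) \times \Sym(m_2)$, with $\bar{x}^i$ equal to $\varphi_{m_i}(\bar{g})$ in the $i$th factor.

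\begin{lemma} \label{T:sizes}
For all large $n$ there are $m_1, m_2$, tending to infinity with $n$, such that $n/8 \leq (m_1!\,m_2!)^2 \leq n/2$.
\end{lemma}

\begin{proof}
For large $m$, consider the numbers $(m+j)!\,(m-j)!$ with $0 \leq j \leq m/4$.  They start at $m!^2$, and consecutive ratios lie between 1 and 2.  The last exceeds the first by a factor exponential in $m$, so it exceeds $(m+1)!^2$.  Hence every interval $[y/2, y]$ with $y$ large contains such a number.  Take $y = \sqrt{n/2}$.
\end{proof}

\section{Finite groups in matrix algebras} \label{S:groups}

An elementary submodel of a matrix ultraproduct need not contain any particular element of the ultraproduct.  It is only guaranteed to contain tuples that nearly minimize a formula.  In this section we construct one formula whose near-minimizers must be close to genuine representations of large finite groups.  Definable finite groups are also central to \cite{AG1,AT}, and the passage from a well-separated approximate group to a finite group appears in \cite{KT}.  What we need can be proved directly.

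\subsection{The regular representation is uniformly definable}
For unitaries $w, s_1, s_2, \sigma, W$, put
$$\psi(w) = \|[w,s_1]\|_2 + \|[w,s_2]\|_2 + \|WwW^* - w\sigma w \sigma^*\|_2.$$
Let $G$ be a large finite group with left regular representation $\lambda$.  The \textit{standard parameters} on $\ell^2(G) \otimes \ell^2(G)$ are the unitaries $s_1, s_2$ of Theorem \ref{T:quoted}(1), the flip $\sigma$, and $W = \sum_g e_{gg} \otimes \lambda_g$.

\begin{lemma} \label{T:def}
For the standard parameters, $\psi(\lambda_g \otimes I) = 0$ for all $g$.  For each $\delta > 0$ there is $\eta > 0$, independent of $G$, such that every unitary with $\psi(w) \leq 3\eta$ is within $\delta/10$ of some $\lambda_g \otimes I$.
\end{lemma}

\begin{proof}
Write $y \in \B(\ell^2(G))$ as $\sum_g y_g$, where $y_g$ consists of the entries in the positions $(gh, h)$.  Then $W(y \otimes I)W^* = \sum_g y_g \otimes \lambda_g$, which gives the first claim.

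For the second, let $y \otimes I$ be the conditional expectation of $w$, so that $\|w - y \otimes I\|_2 \leq C\psi(w)$.  We have $\operatorname{Re} \langle WwW^*, w\sigma w\sigma^* \rangle \geq 1 - \psi(w)$.  Replacing the three occurrences of $w$ by $y \otimes I$ yields
$$\sum_g \|y_g\|_2^2 \operatorname{Re} \tau(\lambda_g^* y) = \operatorname{Re} \Big\langle \sum_g y_g \otimes \lambda_g, \; y \otimes y \Big\rangle \geq 1 - (3C+1)\psi(w).$$
Since $\sum_g \|y_g\|_2^2 \leq 1$, for small $\psi(w)$ some $g$ has $\operatorname{Re} \tau(\lambda_g^* y) \geq 1 - (3C+1)\psi(w)$.  Finally, $\|w - \lambda_g \otimes I\|_2^2 = 2 - 2 \operatorname{Re} \tau(\lambda_g^* y)$.
\end{proof}

\subsection{Arbitrary parameters}
We do not try to recognize the standard parameters.  Our formula simply asserts that $\psi$ behaves as it does for them.

\begin{proposition} \label{T:cert}
For every sufficiently small $\delta > 0$ there is a nonnegative formula $\Phi(\bar{x}^1, \bar{x}^2, \bar{z})$, with unitary variables, that has the following properties.
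\begin{enumerate}
\item If $d = (m_1!\,m_2!)^2$ with $m_1, m_2$ large, then $\Phi$ vanishes at some tuple in $\MM_d$.
\item Suppose $\Phi(\bar{x}^1, \bar{x}^2, \bar{z}) < 1$ in any $\MM_d$.  Then there are a group $H = \Sym(m_1) \times \Sym(m_2)$ and a map $f: H \to U(d)$ of defect at most $2\delta$ such that
$$\|f(h) - I\|_2 \geq 1 \quad (h \neq 1), \qquad \|f(\varphi_{m_i}(g_s)) - x^i_s\|_2 \leq \delta \quad (i = 1,2; \; s \leq r).$$
\item In (2), $|H|$ is bounded below by a function of $d$ that tends to infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma \ref{T:def}, and let $\bar{z} = (s_1, s_2, \sigma, W, t_1, t_2, t_3, t_4)$.  Let $D$ be the set of unitaries with $\psi(w) \leq 2\eta$, and $D_0$ the set with $\psi(w) \leq \eta$.  Note that $I \in D_0$.  Consider the following assertions.
\begin{enumerate}
\item[(a)] For all $w, w' \in D$, either $\|w - w'\|_2 < \delta$ or $\|w - w'\|_2 > 1$.
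\item[(b)] For all $w, w' \in D$ there is $w'' \in D_0$ with $\|ww' - w''\|_2 < \delta$.
\item[(c)] For all $w, w' \in D$ and $i \neq j$, $\|[t_iwt_i^*, t_jw't_j^*]\|_2 < \delta$.
\item[(d)] For all unitaries $v_1, v_2$, either $\|v_1v_2 + v_2v_1\|_2 > \frac12$, or $\|[v_j, t_iwt_i^*]\|_2 > \frac{1}{20}$ for some $i,j$ and some $w \in D_0$.
\item[(e)] Each $x^i_s$ satisfies $\psi(x^i_s) < \eta$, and $\beta^*(\bar{x}^1, \bar{x}^2)$ holds.
\end{enumerate}
To form $\beta^*$, write $\beta$ in prenex form, with quantifier-free part built from statements $ww' = w''$ and $ww' \neq w''$ by conjunction and disjunction.  Replace these statements by $\|ww' - w''\|_2 < \frac12$ and $\|ww' - w''\|_2 > \frac12$, respectively.  Let universal quantifiers range over $D$ and existential quantifiers over $D_0$.

\textit{The assertions hold with room to spare in the standard example.}  Let $G = \Sym(m_1) \times \Sym(m_2)$, use the standard parameters, and put $x^i_s = \lambda(\varphi_{m_i}(g_s)) \otimes I$.  Choose the $t_i$ to conjugate $\lambda \otimes I$ to the left and right regular representations on the two tensor factors.  These four representations commute.  Their joint commutant is the tensor square of the center of $\CC G$, which is abelian.

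Enlarge $D$ to $\{\psi \leq 3\eta\}$ and shrink $D_0$ to $\lambda(G) \otimes I$.  By Lemma \ref{T:def}, (a)--(c) then hold with $\delta/2$ in place of $\delta$ and $\frac65$ in place of 1.  Likewise $\beta^*$ holds with its two thresholds moved to $\frac14$ and 1.  Assertion (d) holds with the thresholds 1 and $\frac{1}{16}$, read as weak inequalities.  Indeed, if all the commutators are less than $\frac{1}{16}$, then averaging over $G^4$ moves each $v_j$ by less than $\frac14$ into the unit ball of an abelian algebra.  So $\|[v_1,v_2]\|_2 < 1$, and $\|v_1v_2 + v_2v_1\|_2 > 1$.

\textit{The formula.}  Replace each inequality by a continuous $[0,1]$-valued function of the relevant norm, equal to 1 where the inequality fails and to 0 where its strengthened version holds.  (The strengthened version of $\psi(x^i_s) < \eta$ is $\psi(x^i_s) = 0$.)  Replace ``and" by $\max$ and ``or" by $\min$.  Replace $(\forall w \in D)\,\theta$ and $(\exists w \in D_0)\,\theta$ by
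$$\sup_w \min\{\max\{3 - \psi(w)/\eta, 0\}, \theta\} \qquad \text{and} \qquad \inf_w \max\{\psi(w)/\eta, \theta\},$$
and the quantifier over $v_1, v_2$ by a supremum.  The result is a formula $\Phi$ that vanishes in the standard example, proving (1).  By construction, $\Phi < 1$ implies (a)--(e).

(2): By (a), being within $\delta$ is an equivalence relation on $D$.  The set $H$ of classes is finite because $U(d)$ is compact.  By (b) with $w' = I$, every class meets $D_0$.  Define $[w][w'] = [w'']$ as in (b).  Different choices of representatives, or different bracketings of a triple product, lead to elements of $D$ within $4\delta < 1$ of each other.  So the product is well-defined and associative.  It is cancellative because $\|\cdot\|_2$ is unitarily invariant, and therefore $H$ is a group with identity $[I]$.

For $w, w', w'' \in D$, the quantity $\|ww' - w''\|_2$ is at most $2\delta$ if $[w][w'] = [w'']$, and at least $1 - \delta$ otherwise.  Hence (e) says that $H \vDash \beta([\bar{x}^1], [\bar{x}^2])$.  Now let $f$ choose a representative of each class, with $f(1) = I$.

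(3): Suppose that $|H| \leq L$ for arbitrarily large $d$.  By (c), the map $F(h_1, \dots, h_4) = \prod_i t_i f(h_i) t_i^*$ on $H^4$ has defect at most $14\delta$.  Let $\rho$ be the nearby representation on $\CC^{d'}$ given by Theorem \ref{T:quoted}(2).  After setting aside at most one copy of each irreducible representation, of total dimension at most $L^4$, all multiplicities in $\rho$ are even.  So two unitaries in the commutant of $\rho$ anticommute off a subspace of dimension at most $L^4$.

Compress these unitaries to $\CC^d$ and let $v_1, v_2$ be unitaries from polar decompositions of the compressions.  As $d' - d = O(\delta^2 d)$, this changes them by $O(\delta)$.  Then $\|[v_j, t_iwt_i^*]\|_2 = O(\delta)$ for all $w \in D$, and $\|v_1v_2 + v_2v_1\|_2 = O(\delta + L^2/\sqrt{d})$, with absolute implied constants.  For small $\delta$ and large $d$ this contradicts (d).
\end{proof}

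\section{Describable and indescribable pseudofinite factors} \label{S:main}

We can now answer several versions of the question of whether a pseudofinite factor can be identified.

\textbf{Q.} Is some pseudofinite factor isomorphic to an explicitly given factor, or at least contained in one?

\textbf{A.} No, and the obstruction is visible in a single finite tuple.

\begin{theorem} \label{T:main}
Every pseudofinite $\text{II}_1$ factor $\N$ contains unitaries $y_1, \dots, y_r$ with the following property.  Let $\s \supseteq \N$ be any tracial von Neumann algebra, and let $p_1, \dots, p_r \in \s$ be contractions with $\|p_s - y_s\|_2 \leq \eps$.  If $\bar{p}$ is $X$-computable, then $X$ is PA over $0'$.  The constants $r$ and $\eps$ do not depend on $\N$.
\end{theorem}

\begin{proof}
By the downward L\"{o}wenheim-Skolem theorem we may take $\N$ to be separable, and hence an elementary submodel of $\M = \Pi_\U \MM_{n_k}$.  Fix $\delta$ small enough for Proposition \ref{T:cert}, and such that $(2C+1)\delta \leq \min\{\eps, \frac{1}{10}\}$.

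By Lemma \ref{T:sizes}, for large $k$ there is $d_k \in [n_k/8, n_k/2]$ to which Proposition \ref{T:cert}(1) applies.  Choose a projection $q \in \N$ of trace $\lim_{k \to \U} d_k/n_k$, and represent it by projections of rank $d_k$.  Then $q\N q$ is an elementary submodel of $q\M q = \Pi_\U \MM_{d_k}$, where the infimum of $\Phi$ is zero.  So there are unitaries $\bar{x}^1, \bar{x}^2, \bar{z}$ in $q \N q$ with $\Phi(\bar{x}^1, \bar{x}^2, \bar{z}) < 1$.

Represent these by sequences of unitaries.  For $\U$-almost all $k$, Proposition \ref{T:cert}(2) provides a group $H_k$ and a map $f_k: H_k \to U(d_k)$.  By part (3), one of the two direct factors of $H_k$, say the first, is $\Sym(m_k)$ with $\lim_{k \to \U} m_k = \infty$.  Since $2d_k \leq n_k$, the representation supplied by Theorem \ref{T:quoted}(2) fits inside $\MM_{n_k}$.  Adding a trivial summand, we get representations $\rho_k: H_k \to U(n_k)$ with
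$$\|\rho_k(h) - (f_k(h) \oplus I)\|_2 \leq 2C\delta, \qquad h \in H_k.$$

Define
$$u(\gamma) = \big(\rho_k(\varphi_{m_k}(\gamma))\big)_k \in \M, \qquad y_s = x^1_s + (I - q) \in \N.$$
Then $u$ is a representation of $\Gamma$ with $\|u(g_s) - y_s\|_2 \leq (2C+1)\delta \leq \eps$.  If $\varphi_{m_k}(\gamma) = 1$ for $\U$-almost all $k$, then $u(\gamma) = I$.  Otherwise
$$\|u(\gamma) - I\|_2 \geq \tau(q)^{1/2} - 2C\delta \geq 8^{-1/2} - \tfrac{1}{10} > \tfrac14.$$
By Proposition \ref{T:code}(1), the set $\{e \mid u(\gamma_e) \neq I\}$ contains $A_1$ and is disjoint from $A_0$.

Now let $\s$ and $\bar{p}$ be given.  In the amalgamated free product $\s *_\N \M$ we have $\|p_s - u(g_s)\|_2 \leq 2\eps$.  By Proposition \ref{T:decode}, $X$ computes $\ker u$, and with it a set separating $A_1$ from $A_0$.
\end{proof}

\textbf{Q.} How much information is needed to describe a pseudofinite factor?

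\textbf{A.} Exactly as much as Theorem \ref{T:main} requires.  In particular $0'$ is not enough, but $0''$ is.

\begin{theorem} \label{T:degrees}
For $X \subseteq \NN$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is PA over $0'$;
\item some pseudofinite $\text{II}_1$ factor has an $X$-computable presentation;
\item some pseudofinite $\text{II}_1$ factor embeds into a locally $X$-computable tracial von Neumann algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{T:main}.

Assume (1).  Formulas whose connectives are rational polynomials are uniformly dense among all formulas.  Their values at rational matrices in $\MM_n$ can be computed uniformly in $n$, using finite nets in the unit ball.  List them effectively, with all assignments of variables, as $\theta_j(y, x_1, \dots, x_{j-1})$.  For each $n$, recursively compute contractions $c^n_1, c^n_2, \ldots \in \MM_n$ with entries in $\mathbb{Q}(i)$ such that
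$$\theta_j(c^n_j, c^n_1, \dots, c^n_{j-1}) \leq \inf_y \theta_j(y, c^n_1, \dots, c^n_{j-1}) + \tfrac1n.$$
By the Tarski-Vaught test, for any $\U \in \beta\NN \setminus \NN$ the elements $c_j = (c^n_j)_n$ generate an elementary submodel of $\Pi_\U \MM_n$.

Let $\mu_n$ be the point of the Hilbert cube that lists the moments of $(c^n_j)_j$.  Every cluster point of $(\mu_n)$ lists the moments of $(c_j)_j$ for some $\U$, so it suffices to find an $X$-computable cluster point.  The complement of the set of cluster points is the union of the rational open boxes that contain $\mu_n$ for only finitely many $n$.  Whether $\mu_n$ lies in a given box is decidable, so $0'$ can enumerate these boxes.  Hence $X$ computes a cluster point.  (This last step is the effective Bolzano-Weierstrass theorem; see \cite{BGM}.)
\end{proof}

\textbf{Q.} Can a group factor be pseudofinite?

\textbf{A.} Not unless the group has a finitely generated subgroup whose word problem is strictly harder than the halting problem.

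\begin{corollary} \label{T:groups}
If $L(G)$ contains a pseudofinite $\text{II}_1$ factor, then $G$ has a finitely generated subgroup whose word problem is PA over $0'$.  In particular, $L(G)$ contains no pseudofinite $\text{II}_1$ factor if $G$ is finitely presented, recursively presented, or linear over a field.
\end{corollary}

\begin{proof}
By Kaplansky's density theorem, the $p_s$ in Theorem \ref{T:main} can be taken in the group ring of $G$ over $\mathbb{Q}(i)$.  Their moments are then computable from the word problem of the subgroup generated by their supports.  For a recursively presented group this word problem is recursively enumerable, and for a linear group it is solvable \cite{R}.
\end{proof}

Local $0'$-computability passes to tensor products and free products, and any amplification of a $\T$ factor $\PP$ embeds in $\PP \vt \R$.  So these operations, applied to the algebras in the last sentence of Corollary \ref{T:groups}, do not produce pseudofinite subfactors either.

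\section{Arbitrary groups, comultiplication, and elementary equivalence} \label{S:generic}

We now drop all assumptions of computability.  Say that a separable $\T$ factor $\PP$ is \textit{of group type} if it is either
\begin{itemize}
\item the crossed product of an amenable tracial von Neumann algebra $B$ by a trace-preserving action of a countable group $G$, possibly twisted by a scalar 2-cocycle; or
\item a compact Kac algebra, i.e., $L^\infty(\mathbb{G})$ for a compact quantum group whose Haar state is the trace.
\end{itemize}
This covers both constructions of Murray and von Neumann.  Factors that do not come from these two constructions are known; see \cite{FIT} for strong recent examples.  We show that factors not of group type occur in every elementary equivalence class.  Write $\s(\N)$ for the tensor product of countably many copies of $\N \vt \N^{\text{op}}$.

\begin{theorem} \label{T:generic}
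Every $\text{II}_1$ factor is elementarily equivalent to continuum many nonisomorphic separable $\text{II}_1$ factors $\N$ with the following property: there is no factor $\PP$ of group type with embeddings $\N \hookrightarrow \PP \hookrightarrow \s(\N)$.
\end{theorem}

If $\PP$ is of group type, then so is $\PP \vt \R$.  It follows that no amplification, finite index subfactor, or tensor power of such an $\N$ is of group type.

\subsection{Tensor rank}
Fix $\Q = L(\mathrm{SL}_3(\ZZ))$.  We call an embedding $\theta: \Q \to \s \vt \s$ \textit{mixing} if there are unitaries $v_n \in \Q$ such that, for each $a \in \s$, both slices $(\mathrm{id} \otimes \tau(a\,\cdot))\theta(v_n)$ and $(\tau(a\,\cdot) \otimes \mathrm{id})\theta(v_n)$ tend to zero in $L^2$.  By Popa's criterion \cite[Theorem F.12]{BO}, no corner of $\theta(\Q)$ then embeds into $\s \otimes I$ or $I \otimes \s$ inside $\s \vt \s$.  As in \cite{IPV}, we will use group structure only through the comultiplication.

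\begin{lemma} \label{T:comult}
If $\Q \subseteq \PP$ with $\PP$ of group type, then some embedding $\Delta: \PP \to \s(\PP) \vt \s(\PP)$ is mixing on $\Q$.
\end{lemma}

\begin{proof}
For a crossed product, put $\Delta(bu_g) = bu_g \otimes (u_g \otimes (u_g^*)^{\text{op}})$.  No corner of $\Q$ embeds in the amenable algebra $B$, so Popa's criterion gives unitaries $v_n \in \Q$ with $\|E_B(v_nu_g^*)\|_2 \to 0$ for every $g$.  A slice of $\Delta(v_n)$ against a finitely supported element involves only finitely many of these Fourier coefficients.

For a Kac algebra, let $\Delta$ be the comultiplication and let $v_n \to 0$ weakly.  Slicing $\Delta$ against a matrix coefficient gives a normal map of finite rank.

In both cases the claim follows by $L^2$-approximation, and it is unaffected by enlarging the two tensor factors.
\end{proof}

An element $x \in \s \vt \s$ determines a Hilbert-Schmidt operator $\hat{x}: \overline{L^2(\s)} \to L^2(\s)$.  Let $d_k(x)$ be the Hilbert-Schmidt distance from $\hat{x}$ to the operators of rank at most $k$.  It is a 1-Lipschitz function of $x$, it tends to zero as $k \to \infty$, and it does not change when $\s$ is enlarged.  For unitary $x$ we have $d_k(x)^2 \geq 1 - k\|\hat{x}\|^2$.

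\begin{lemma} \label{T:signs}
If $\s$ is separable and $\theta: \Q \to \s \vt \s$ is mixing, then $\Q$ contains independent commuting self-adjoint unitaries $w_1, w_2, \dots$ of trace zero with $\|\widehat{\theta(w_j)}\| \to 0$.
\end{lemma}

\begin{proof}
By \cite[Corollary F.14]{BO}, $\theta(\Q)$ has a diffuse abelian subalgebra $A$, no corner of which embeds into either tensor factor inside $\s \vt \s$.  Given a finite partition of $I$ in $A$ and $\alpha > 0$, we find a self-adjoint unitary $w \in A$ that has trace zero on each piece and satisfies $\|\hat{w}\|^4 \leq 6\alpha$.  The lemma then follows by induction.

Let $P$ be the Jones projection for $\s \otimes I$ in the basic construction $\s \vt \B(L^2(\s))$.  For a finite partition $\{e\}$ in $A$, put $T = \sum_e ePe$.  As the partition is refined, $T$ converges in $\|\cdot\|_{2,\Tr}$ to an element commuting with $A$, which is zero by Popa's criterion.  If $P_\xi$ is the projection onto a unit vector $\xi \in L^2(\s)$, then
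\begin{equation} \label{E:slice}
\sum_e \|(I \otimes P_\xi)e\|_2^2 = \Tr(T(I \otimes P_\xi)) \leq \|T\|_{2,\Tr}.
\end{equation}
The same holds for the other tensor factor.

Refine the given partition, and then cut each piece into two projections $e'_i, e''_i$ of equal trace.  We may arrange that for the resulting partition, the right side of \eqref{E:slice} is at most $\alpha$ for both tensor factors.  Put $f_i = e'_i - e''_i$.  The positive operators $\rho = \sum_i \hat{f}_i^*\hat{f}_i$ and $\rho' = \sum_i \hat{f}_i\hat{f}_i^*$ have trace 1, and by \eqref{E:slice} they have norm at most $2\alpha$.  For $w = \sum_i \pm f_i$ with independent random signs,
$$\mathbb{E}\|\hat{w}\|^4 \leq \mathbb{E}\Tr((\hat{w}^*\hat{w})^2) \leq \Tr(\rho^2) + \Tr(\rho'^2) + \sum_{i,j}|\Tr((\hat{f}_i^*\hat{f}_j)^2)| \leq \Tr(\rho^2) + 2\Tr(\rho'^2) \leq 6\alpha.$$
So some choice of signs works.
\end{proof}

\subsection{Obstructing embeddings}
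Let $\M$ be an ultrapower of a $\T$ factor, based on a free ultrafilter of $\NN$.  Since $\mathrm{SL}_3(\ZZ)$ is residually finite, we may regard $\Q$ as a subfactor of $\M$.  Recall that any two embeddings of a separable abelian algebra into $\M$ are unitarily conjugate \cite{Po}.  Ma \cite{Ma} used this fact to show that ultraproducts do not embed into group von Neumann algebras, and the next lemma is in the same spirit.  The additional point is that one unitary obstructs a whole neighborhood of embeddings.  By property (T), countably many unitaries will then suffice.

\begin{lemma} \label{T:block}
Let $\s$ be separable and $\theta: \Q \to \s \vt \s$ mixing.  There is a unitary $t_\theta \in \M$ such that, for any $\s' \supseteq \s$, no embedding $\theta': W^*(\Q, t_\theta) \to \s' \vt \s'$ is within $\frac{1}{10}$ of $\theta$ on the unit ball of $\Q$.
\end{lemma}

\begin{proof}
Take $(w_j)$ from Lemma \ref{T:signs}.  Choose $k_j$ with $d_{k_j}(\theta(w_j)) \leq \frac{1}{10}$, and then $n_1 < n_2 < \cdots$ with $d_{jk_j}(\theta(w_{n_j})) \geq \frac{9}{10}$.  The sequences $(w_j)$ and $(w_{n_j})$ have the same distribution, so there is a unitary $t_\theta \in \M$ with $t_\theta w_j t_\theta^* = w_{n_j}$ for all $j$.

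Suppose that $\theta'$ exists.  By Kaplansky's density theorem, $\theta'(t_\theta)$ is within $\frac{1}{10}$ of a contraction $t$ that is a finite sum of elementary tensors, say $K$ of them.  The map $\zeta \mapsto t\zeta t^*$ is an $L^2$-contraction that multiplies rank by at most $K^2$.  For $j \geq K^2$ we reach the contradiction
$$\tfrac{8}{10} \leq d_{K^2k_j}(\theta'(w_{n_j})) \leq \tfrac{2}{10} + d_{k_j}(\theta'(w_j)) \leq \tfrac{4}{10}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Let $\M$ be an ultrapower of the given factor, and let $\N_0 \supseteq \Q$ be any separable elementary submodel.  Fix finitely many generators of $\mathrm{SL}_3(\ZZ)$.  By Lemma \ref{T:close} there is $\alpha > 0$ such that two embeddings of $\Q$ that are within $2\alpha$ on these generators are within $\frac{1}{10}$ on the unit ball.

Suppose $\N_n$ has been defined, and choose a countable dense set of tuples $\bar{p}$ from $\s(\N_n) \vt \s(\N_n)$.  For each $\bar{p}$, ask whether there are a separable $\N'$ with $\N_n \subseteq \N' \subseteq \M$ and a mixing embedding $\Q \to \s(\N') \vt \s(\N')$ that sends the generators to within $\alpha$ of $\bar{p}$.  If so, select one and call it $\theta_{\bar{p}}$.  Let $\N_{n+1}$ be a separable elementary submodel of $\M$ that contains $\N_n$ and all the unitaries $t_{\theta_{\bar{p}}}$.  The closure $\N$ of $\bigcup_n \N_n$ is again a separable elementary submodel.

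Assume that $\N \hookrightarrow \PP \hookrightarrow \s(\N)$ with $\PP$ of group type.  Since $\s(\s(\N)) \simeq \s(\N)$, Lemma \ref{T:comult} gives an embedding $\theta': \N \to \s(\N) \vt \s(\N)$ that is mixing on $\Q$.  It sends the generators to within $\alpha$ of a tuple $\bar{p}$ considered at some stage.  So $\theta_{\bar{p}}$ was selected at that stage, and $t_{\theta_{\bar{p}}} \in \N$.  But inside $\s(\M) \vt \s(\M)$, the maps $\theta'$ and $\theta_{\bar{p}}$ are within $\frac{1}{10}$ on the unit ball of $\Q$.  This contradicts Lemma \ref{T:block}.

We count as in \cite[Theorem 4.3]{FHS}.  By \cite{NPS} there are continuum many separable subfactors of $\M$, only countably many of which embed into any one separable $\T$ factor.  Each of them can be included in $\N_0$, so we obtain continuum many nonisomorphic $\N$.
\end{proof}

\begin{question}
Does any pseudofinite $\T$ factor embed into a group von Neumann algebra?  A negative answer would settle \cite[Problem 4]{K}.  It would also give a separable $\T$ factor that embeds into no group von Neumann algebra, and we do not know whether such a factor exists.
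\end{question}

\appendix

\section{Proof of Proposition \ref{T:code}}

That a symmetric group interprets its own permutation action is classical \cite{McK}.  We include the easy version that we need.

\begin{proof}[Proof of Proposition \ref{T:code}]
For $\ell \in \NN$, let $K_\ell$ be the computable approximation to $0'$ consisting of the computations that halt within $\ell$ steps.  Let $E_\ell$ be the set of $e \leq \ell$ such that the $e$th program, on input $e$ with oracle $K_\ell$, outputs 1 within $\ell$ steps.  A halting computation makes only finitely many oracle queries.  So each $e \in A_1$ lies in $E_\ell$ for all large $\ell$, and each $e \in A_0$ lies outside $E_\ell$ for all large $\ell$.

Let $\xi_0, \dots, \xi_\ell$ be the standard basis of $\FF_2^{\ell+1}$.  Let $a$ act as the cyclic shift $\xi_j \mapsto \xi_{j+1}$.  Let $b\xi_j = \xi_0$ for $j \in E_\ell$, and $b\xi_j = 0$ otherwise.  For $e \leq \ell$, the operator $ba^eb$ is nonzero if and only if $e \in E_\ell$.  The resulting action of $\Gamma$ on $\FF_2^{3\ell+3}$ is a homomorphism
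$$\pi_\ell: \Gamma \to \Sym(N_\ell), \qquad N_\ell = 2^{3\ell+3}.$$
It is computable uniformly in $\ell$, and for $e \leq \ell$ we have $\pi_\ell(\gamma_e) \neq 1$ if and only if $e \in E_\ell$.

Regard $[m] = \{0, \dots, m-1\}$ as a structure with its order and the graphs of addition and multiplication.  Every computable relation has a $\Sigma_1$ definition in this relational language.  When such a definition holds of a tuple in $[m]$, the relation is true of that tuple.  Conversely, if the relation is true, then the definition holds in $[m]$ for all large $m$.

Fix such definitions for $N = N_\ell$ and for $\pi_\ell(g_s)(i) = j$.  Say that $\ell$ is \textit{verified in $[m]$} if these definitions, read in $[m]$, supply a value for $N_\ell$ and values for $\pi_\ell(g_s)(i)$ for all $s$ and all $i < N_\ell$.  This is a first-order condition on $\ell$, and each $\ell$ is verified in $[m]$ for all large $m$.  Let $\varphi_m$ be $\pi_\ell$ for the largest verified $\ell$, extended trivially to $[m]$.  (If no $\ell$ is verified, let $\varphi_m$ be trivial.)  Then (1) holds, and the permutations $\varphi_m(g_s)$ are defined in $[m]$ by formulas that do not depend on $m$.

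For (2), consider the transpositions $\tau_i = (0 \; i)$, $1 \leq i \leq 4$.  A transposition moves 0 if and only if it fails to commute with at least three of the $\tau_i$.  A permutation $g$ fixes 0 if and only if both $g\tau_1g^{-1}$ and $g\tau_2g^{-1}$ move 0.  So one formula with four parameters defines a point stabilizer in every $\Sym(m)$.

The formula $\beta_0$ begins by asserting that, for some parameters, this formula defines a subgroup $H_0$ of $H$, and that the action of $H$ on $\Omega = H/H_0$ is faithful and includes all transpositions.  For finite $H$, this says that $H = \Sym(\Omega)$.  We also require $|\Omega| \geq 5$.  Now we can quantify over subsets of $\Omega$, as each is the union of the fixed point sets of two permutations.  We can also say that two subsets have equal size, since this happens exactly when some permutation carries one onto the other.

Next $\beta_0$ asserts the existence of a base point and a permutation with no proper nonempty invariant subset.  These identify $\Omega$ with $[m]$.  Quantifying over subsets defines the order.  For $i \leq k$, we have $i + j = k$ when the intervals $[0,j)$ and $[i,k)$ have equal size.  For $i > 0$, we have $ij = k$ when the least set containing 0 and closed under adding $i$ contains $k$ and has exactly $j$ elements below $k$.

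Finally, $\beta_0$ asserts that under this identification each $x_s$ satisfies the definition of $\varphi_m(g_s)$.
\end{proof}

\end{document}
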